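\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}[1]{\mbox{\textup{\textsf{#1}}}}
\newcommand{\x}[1]{\mbox{\textit{#1}}}
\newcommand{\CAS}{\op{CAS}}
\newcommand{\nil}{\op{Nil}}
\newcommand{\stamp}{\operatorname{stamp}}
\newcommand{\target}{\operatorname{target}}
\algdef{SE}[ROUTINE]{Routine}{EndRoutine}[2]{\op{#1}(#2)}{}
\algtext*{EndRoutine}

\title{Wait-Free Augmented Trees with Polylogarithmic Step Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
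\maketitle

\begin{abstract}
Fatourou and Ruppert showed how to add subtree summaries to a lock-free binary search tree. Their updates take $O(h+c)$ amortized steps, where $h$ is the height of the tree and $c$ is the contention. Later work balanced the tree, but an update can still starve, and the known bounds are linear in the contention.

We give a deterministic, wait-free, linearizable augmented search tree for $P$ processes that uses single-word compare-and-swap and only compares keys. On a set of size $n$, each insertion or deletion takes $O(\log n+\log^2P\log\log P)$ steps in the worst case. A query obtains an immutable weight-balanced augmented tree in $O(1)$ steps and then runs its sequential code. The update bound is optimal when $\log n=\Omega(\log^2P\log\log P)$. To our knowledge, it is the first bound sublinear in $P$ for a comparison-based set in this model, even without augmentation. The main ingredient is an asynchronous merging structure in which a process separates its key from all other keys by working only along its own search path.
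\end{abstract}

\section{Introduction}
\label{introduction}

A search tree is \emph{augmented} by storing in each vertex a summary of its subtree that can be recomputed from the vertex's children, such as the number of keys or their sum. On a balanced tree, such summaries answer rank, selection and range-aggregate queries in logarithmic time. They are difficult to maintain in shared memory, because one update changes the summaries along a whole path and no query may see only some of these changes.

Fatourou and Ruppert~\cite{FR24} solved this problem using single-word compare-and-swap (\CAS). For keys in $\{0,\ldots,N-1\}$, they gave a wait-free trie whose operations take $O(\log N)$ steps. For an arbitrary ordered universe, they gave a lock-free binary search tree (BST) with $O(h+c)$ amortized steps per update and $O(h)$ steps per order-statistic query. Here $h$ is the height of the unbalanced tree and $c$ is the point contention. Wrench et al.~\cite{WSR26} extended the method to a lock-free balanced tree.

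In both search trees an update can starve, and $c$ can be as large as the number $P$ of processes. The underlying obstacle is present even without augmentation. When $P$ processes insert into the same gap between two keys, one \CAS\ succeeds. The other processes try again, and may again all find themselves in one gap. We show that this linear dependence on $P$ can be made polylogarithmic, in the worst case.

Our model has $P\ge4$ asynchronous processes, numbered from $0$, which may crash. They read, write and \CAS\ shared words. A word holds a key, a pointer or an integer whose length is logarithmic in $P$ and the size of the set. Keys are only copied and compared. We count local steps as well as shared ones. As in \cite{FR24}, allocating a record of constant size is one step, and a garbage collector never reuses a reachable record. An \emph{augmentation} is any constant number of fields that can be computed in constant time, for a leaf from its key and for an internal vertex from its two children. \op{Insert}$(k)$ and \op{Delete}$(k)$ report whether they changed the set.

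\begin{theorem}\label{main}
For every totally ordered universe and every augmentation, there is a deterministic, wait-free, linearizable implementation of a set with the following worst-case bounds.
\begin{enumerate}[label=(\alph*),nosep]
\item \op{Insert} and \op{Delete} take $O(\log n+\log^2P\log\log P)$ steps, where $n$ is the largest size of the set during the operation.
\item \op{Snapshot} takes $O(1)$ steps and returns an immutable, weight-balanced, augmented BST that stores exactly the keys of the set.
\end{enumerate}
\end{theorem}

Any read-only sequential algorithm can be run on a snapshot. Thus, on a set $S$, \op{Size} takes $O(1)$ steps, while \op{Find}, \op{Rank}, \op{Select}, \op{Predecessor} and range aggregates take $O(\log|S|)$ steps.

Even a sequential comparison-based set needs $\Omega(\log n)$ steps per update, so the bound is optimal when $\log n=\Omega(\log^2P\log\log P)$. For every $n\ge P$, it is within a factor $O(\log P\log\log P)$ of optimal. We do not attain the bound $O(\log n+\log P)$ that one would ultimately like. Also, our bound depends on $P$ rather than on the actual contention, so the structures of \cite{FR24} can be faster when the universe is small, or when the tree is shallow and contention is low.

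The trie of \cite{FR24} is fast because every key has a leaf that is known in advance. Each update carries its own change up a fixed path and picks up the changes of others on the way. With an arbitrary universe, the processes must first agree on where their leaves are, which amounts to sorting their keys. They cannot wait for each other, and a process that runs alone cannot afford to sort the keys of $P-1$ stalled processes.

Section~\ref{merger} solves this sorting problem. Processes maintain partitions of the key space into weighted intervals and merge them along a tournament tree. An interval that gets too heavy is cut. A process repeatedly doubles the weight of its own key, until every partition on the way to the root has been cut at that key. Each doubling is accompanied by one top-down pass, which advances every level of the structure near the key, whatever the other processes do.

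Section~\ref{tree} builds the search tree. The execution is divided into phases of $O(P^2)$ updates. During a phase, the balanced tree from the start of the phase serves as a fixed trie, and the structure of Section~\ref{merger} is attached to each of its leaves. This is why the terms in $n$ and $P$ are added rather than multiplied. Full proofs are in the appendices.

\section{Related Work}
\label{related}

The closest work is that of Fatourou and Ruppert~\cite{FR24}, whose BST augments the tree of Ellen et al.~\cite{EFHR14}. We reuse three of their ideas: immutable versions that are propagated to the root, versions that are balanced trees combined by a non-destructive join, and the treatment of competing updates to one key. With balanced versions, their queries take $O(\log|S|)$ steps, but the cost of updates grows by a logarithmic factor.

The tree of Wrench et al.~\cite{WSR26} supports the same general augmentations on a lock-free chromatic tree of height $O(\log n+c)$. For unaugmented chromatic trees, Ko~\cite{Ko20} obtained an amortized step bound of $O(\log n+c)$. Sela and Petrank~\cite{SP24} use locks and support aggregates over an abelian group. The tree of Kokorin et al.~\cite{KYAA24} is wait-free. It keeps a queue of operations at each vertex, and an operation may have to help $\Omega(P)$ others that precede it in a queue.

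Step bounds polylogarithmic in $P$ are known for other objects. These include closed objects~\cite{CJT98}, $f$-arrays~\cite{Jay02}, queues~\cite{NR23} and, in the amortized sense, deques~\cite{AR23}. For example, a dequeue in \cite{NR23} takes $O(\log^2P+\log n)$ steps. These constructions use the tournament tree and double refresh of Afek, Dauber and Touitou~\cite{ADT95}. They rely on being able to combine two batches of operations without looking inside them, which is not possible when the keys of the batches interleave. We also use the double refresh, as well as round-robin helping in the style of Herlihy~\cite{Her91}.

Our merging structure is inspired by Cole's parallel merge sort~\cite{Col88}, which passes increasingly fine samples up a tree, and by the pipelined 2-3 trees of Paul, Vishkin and Wagener~\cite{PVW83}. Both algorithms are synchronous. Giving each merge an error inversely proportional to the number of merges is a standard device for quantile summaries~\cite{MP80,ACH13}. Shavit, Upfal and Zemach~\cite{SUZ97} gave a randomized wait-free sorting algorithm, whose logarithmic running time is for synchronous executions. We need a bound on the steps of each process under every schedule, with keys arriving at any time.

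\section{Merging Partitions of the Key Space}
\label{merger}

We regard the universe as a subset of a dense linear order without endpoints, called the \emph{line}, so that open intervals are never empty. The endpoints of all our intervals are keys or $\pm\infty$. A \emph{point} is an interval $\{k\}$. \emph{Cutting} an open interval at $t$ of its keys divides it into $t$ points and $t+1$ open intervals. Logarithms have base 2, and we fix
\begin{gather*}
L=\lceil\log P\rceil,\qquad m=P(P+1),\qquad H=\lceil\log(2m+1)\rceil,\\
b=\lceil L/\log L\rceil,\qquad \sigma=26b,\qquad d=\lceil\log(4\sigma^2)\rceil,\qquad q=73.
\end{gather*}
Note that $H=O(L)$ and $bd=O(L)$.

A \emph{partition tree} is an immutable tree of height at most $H$ whose nodes are labelled by intervals. The root's interval is the line. An internal node has at most three children, whose intervals partition its own. The interval of a leaf is a point or is open. The tree \emph{isolates} $k$ if $\{k\}$ is a leaf. A \emph{source} is a shared pointer to a partition tree, and its value may change over time.

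A \emph{merger} combines $2^b$ sources into one. If source $i$ isolates $k$, then a process can call $\op{Isolate}(M,i,k)$ to make the output of merger $M$ isolate $k$ as well.

\subsection{Wait-Free Implementation}
\label{merger-alg}

\paragraph{Nodes.}
A merger has levels $0,\ldots,D$, where $D=b(d+1)+H$. For $0\le\ell\le b$, we call level $\ell(d+1)$ \emph{item level $\ell$}, and we call its nodes \emph{items}. The nodes on all other levels are \emph{index nodes}. Every node has an interval and a positive integer weight. Nodes are immutable, and they refer to nodes on the next level down through \emph{Links}.

\begin{itemize}
\item An index node has a list of one to three Links. They lead to its \emph{children}, whose intervals partition its own. Its weight is the sum of its children's weights. Its \emph{leaves} are the items first reached by descending through children.
\item The interval of an item is a point or is open. A point has no Links.
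\item An open item on level $0$ has no Links. It has a \emph{guide}, which is \nil\ or a node of a partition tree read from a source.
\item An open item $u$ on item level $\ell\ge1$ is a \emph{merge item}. It has two lists of Links, one for each \emph{side}. The nodes in each list have consecutive intervals, which all meet $u$'s interval and together cover it. They may extend beyond it, so neighbouring merge items can share Links. The leaves of these nodes that meet $u$'s interval are \emph{under} $u$. Their total weight on both sides is $u$'s \emph{load} $\mu(u)$, and $u$ has weight $1+\lceil\mu(u)/\sigma\rceil$.
\end{itemize}

The shared pointer $M.\x{root}$ points to a node on level $D$. This node, with its descendants down to item level $b$, is the output of the merger. Initially, the nodes form a tree in which every interval is the line and every list has one Link. The items on level $0$ have weight 1 and guide \nil.

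The \emph{Link for $(i,k)$} of a node that contains $k$ is the Link whose node contains $k$. At a merge item on item level $\ell$, it is taken from the side given by the $\ell$th lowest bit of $i$. Following these Links leads to the part of level $0$ that reads source $i$.

\paragraph{Links.}
The structure evolves by replacing a node with a \emph{successor list}: a list of at most $q$ new nodes, called \emph{pieces}, whose intervals partition the old node's interval. A \emph{slot} is a word that is initially \nil\ and is filled at most once, by a \CAS, with a successor list. A Link $\lambda$ is an immutable record with three fields:
\begin{itemize}[nosep]
\item $\lambda.\x{node}$, the node to which it leads;
\item $\lambda.\x{first}$, the address of a slot for a successor list of $\lambda.\x{node}$;
\item $\lambda.\x{second}[1..q]$, the addresses of slots for successor lists of the pieces in the first slot.
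\end{itemize}
So a child can run two generations ahead of its parent, but no further. The routine \op{Advance} in Figure~\ref{merger-code} moves a Link forward by one generation, if that generation is available. To \emph{advance a list} is to apply \op{Advance} to each of its Links and concatenate the results.

\paragraph{Successors.}
The routine $\op{Successor}(u)$ builds a successor list of a node $u$ with interval $I$, according to the following rules. It does not modify any shared record.
\begin{enumerate}[label=(S\arabic*)]
\item If $u$ is a point of weight $w$, the only piece is a point with the same key and weight $\min(2w,\sigma^2)$.
\item Suppose $u$ is an open item on level $0$. If its guide $g$ is an internal node, cut $I$ at those boundaries between consecutive children of $g$ that lie in $I$. The guide of each open piece is the child of $g$ that contains it. If $g$ is a leaf or \nil, the only piece has interval $I$, and its guide is the root now read from source $i$. Here $i$ is the argument of the calling \op{Pass}. All pieces have weight 1.
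\item If $u$ is an index node, advance its list, obtaining $t$ Links. If $t\le3$, they form one piece. Otherwise, divide them into $\lceil t/3\rceil$ consecutive groups of two or three, each forming a piece.
\item If $u$ is a merge item, advance both of its lists. On each side, consider in order the leaves of the resulting nodes that meet $I$, and the running total of their weights. \emph{Mark} each leaf at which $\lfloor\text{total}/\sigma^2\rfloor$ increases. Cut $I$ at the left endpoints of the marked leaves, ignoring endpoints outside $I$. The new points have weight 1. Each open piece receives, from each advanced list, the Links whose nodes meet it. This determines its load and weight.
\end{enumerate}
Rule (S4) does not scan the leaves. It finds the marked leaves and the loads by searching with the weights of the index nodes.

\begin{figure}[t]
\small
\begin{algorithmic}[1]
\Routine{Advance}{Link $\lambda$}
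  \State $X\gets$ contents of the slot $\lambda.\x{first}$
  \If{$X=\nil$} \Return $\langle\lambda\rangle$ \EndIf
  \State \Return a list with one new Link for each $j=1,\ldots,|X|$, whose fields are
  \Statex \hspace*{12mm}$\x{node}=X[j]$, $\x{first}=\lambda.\x{second}[j]$ and $\x{second}=q$ new empty slots
\EndRoutine
\medskip
\Routine{Fill}{slot $s$, node $u$}
  \State $\CAS(s,\nil,\op{Successor}(u))$
  \State \Return the contents of $s$
\EndRoutine
\medskip
\Routine{Pass}{$M,i,k$}
  \For{two iterations}
    \State $u\gets M.\x{root}$; \ $\CAS(M.\x{root},u,\text{the only piece of }\op{Successor}(u))$
  \EndFor
  \State $u\gets M.\x{root}$ \Comment{the \op{Pass} \emph{visits} $u$}
  \While{$u$ has Links}
    \State $\lambda\gets$ $u$'s Link for $(i,k)$
    \State $X\gets\op{Fill}(\lambda.\x{first},\lambda.\x{node})$; \ $j\gets$ position in $X$ of the piece containing $k$
    \State $u\gets$ the piece containing $k$ in $\op{Fill}(\lambda.\x{second}[j],X[j])$ \Comment{the \op{Pass} \emph{visits} $u$}
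  \EndWhile
\EndRoutine
\medskip
\Routine{Isolate}{$M,i,k$}
  \For{$4H+2+b(3d+2)$ iterations} $\op{Pass}(M,i,k)$ \EndFor
\EndRoutine
\end{algorithmic}
\caption{The merger. \op{Successor} is given by rules (S1)--(S4).\label{merger-code}}
\end{figure}

A \op{Pass} tries twice to replace the root. It then descends towards $k$, filling both slots on its route at every level. \op{Isolate} performs a fixed number of \op{Pass}es.

\subsection{Correctness}

\begin{proposition}\label{merger-prop}
Suppose that all finite endpoints in the sources of $M$ belong to one set of at most $m$ keys. Then $M.\x{root}$ is a source whose finite endpoints belong to the same set. If source $i$ isolates $k$ throughout a call to $\op{Isolate}(M,i,k)$, then $M.\x{root}$ isolates $k$ from the end of that call onward.
\end{proposition}

The proof, in Appendix~\ref{merger-proof}, has two parts. The first shows that nodes have constant size. The danger is that a leaf straddling a cut is counted in both neighbouring loads, so that weights grow faster on each item level than on the one below. However, an open leaf weighs $O(\sigma)$, and there is only one cut per $\sigma^2$ units of load. So the growth factor per generation increases by a factor of only $1+13/\sigma$ on each item level, and it stays below 9 on all $b$ of them (Invariant~\ref{small}). The $d$ index levels below a merge item allow it to measure its load this precisely while having at most two Links on each side.

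The second part shows progress. On every level that it reaches, a \op{Pass} visits a node that was computed entirely after the \op{Pass} began (Lemma~\ref{fresh}). This is the purpose of the second slot. It follows that information moves up one level in every two \op{Pass}es. Once $k$ is a point on some item level, its weight reaches $\sigma^2$ within $d$ \op{Pass}es. This weight then moves up to the next item level and forces a cut at $k$.

\subsection{Complexity}
\label{merger-cost}

By Invariant~\ref{small}, every list has constant length, so rules (S1)--(S3) take $O(1)$ steps. Rule (S4) makes $O(1)$ cuts. Finding a marked leaf, or the total weight of the leaves that meet an interval, takes $O(1)$ descents through $d$ index levels. So (S4) takes $O(d)$ steps. Hence a \op{Pass} takes $O(bd+H)=O(L)$ steps, and \op{Isolate} takes $O(L^2)$ steps.

The initial structure is large, but it need not be built in advance. Each initial record has constant size and can be computed in constant time from the record that points to it. A pointer to an unbuilt record holds a special marker. A process that finds the marker builds the record, tries to \CAS\ it in place of the marker, and reads the pointer again. This adds $O(1)$ steps to each access. We use the same device for all initial structures in Section~\ref{tree}. Their arrays are stored as binary tries, so finding an entry takes $O(L)$ steps. A \op{Pass} looks up only one source, so its cost is unaffected.

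\section{Augmented Balanced Search Tree}
\label{tree}

\subsection{Basic Sequential Tree}
\label{sequential}

From now on, a \emph{tree} is an immutable leaf-oriented BST in which each child of a vertex has at least a quarter of that vertex's leaves. Each vertex stores its number of leaves, its smallest key and the fields of the augmentation. The empty tree is distinct from \nil.

We use two non-destructive operations of Blelloch, Ferizovic and Sun~\cite{BFS16}, storing our keys in the external nodes of their weight-balanced trees. If all keys of $T_1$ are smaller than all keys of $T_2$, then \op{Join} concatenates the two trees in $O(1+|\log(|T_1|/|T_2|)|)$ steps, or in $O(1)$ steps if one is empty. \op{Split} divides a tree $T$ at any position in $O(\log(|T|+2))$ steps. The augmented fields of each new vertex are computed when the vertex is created.

A \emph{phase} starts from a \emph{base tree} $T$ and handles updates to at most $m$ keys. Within a phase, we describe a key $k$ by a \emph{stamp}, which counts how many times its membership has changed. Thus $k$ is \emph{present at stamp $s$} if either $k\in T$ and $s$ is even, or $k\notin T$ and $s$ is odd.

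A \emph{Version} records stamps for an interval of keys. It has either a single stamp or a constant-length list of \emph{parts}, each consisting of an interval and another Version. In the first case, $\stamp(V,k)$ is $V$'s stamp. In the second case, it is $\stamp(V',k)$, where $V'$ is the Version in the part whose interval contains $k$. A Version also has a write-once field \x{tree}, for the tree of the keys that are present at these stamps.

\subsection{Buckets}
\label{buckets}

Each leaf of the base tree has a \emph{bucket}, which handles the keys whose searches end at that leaf. If $T$ is empty, there is a single bucket.

A bucket has one source for each process, initially a single open leaf. Above these sources is a complete $2^b$-ary tree of mergers of depth $\lceil L/b\rceil$. The root pointer of each merger is a source of its parent. To execute $\op{Locate}(B,k)$, a process writes into its own source in bucket $B$ a partition tree with the three leaves $(-\infty,k)$, $\{k\}$ and $(k,\infty)$. It then calls \op{Isolate} on each merger on its path, from the bottom up. Afterwards, the topmost merger isolates $k$.

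The topmost merger also carries Versions. We say that its nodes on level $D-H+j$ have \emph{height} $j$, for $0\le j\le H$. They have the following additional fields.
\begin{itemize}[nosep]
\item Every such node has a Version \x{ready}, whose tree has been computed.
\item A node of positive height has a Version \x{pending}, whose tree may still be \nil.
\item A point $\{k\}$ of height $0$ has the address of a mutable \emph{cell}, which points to a \emph{State}.
\end{itemize}
A State is a Version with a single stamp, whose tree contains $k$ if $k$ is present at that stamp and is empty otherwise. It also has a field \x{winner} and a write-once field \x{next}. \op{Locate} returns the cell of the leaf $\{k\}$ in the output of the topmost merger.

Initially, every \x{ready} and \x{pending} is a Version with stamp $0$, whose tree is the bucket's leaf of $T$ (or is empty if $T$ is). We extend $\op{Successor}(u)$ as follows.
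\begin{enumerate}[label=(V\arabic*)]
\item Suppose $u$ has height $0$. If $u$ is open, its open pieces copy $u.\x{ready}$. Each point piece gets a new cell containing a new State with stamp $0$, and this State is its \x{ready}. If $u$ is a point, its piece has the same cell, and the piece's \x{ready} is the State now read from that cell.
\item Suppose $u$ has positive height. Read $u.\x{pending}.\x{tree}$. If it is \nil, all pieces copy $u.\x{ready}$ and $u.\x{pending}$. Otherwise, all pieces take $u.\x{pending}$ as their \x{ready}, and they share a new \x{pending} whose tree is \nil. Its parts are the pairs $(\text{interval of }w,\ w.\x{ready})$ for the nodes $w$ in $u$'s advanced list.
\end{enumerate}

A \op{Pass} never joins trees, since doing so on every level would be too slow. That work is left to $\op{Complete}(V)$. If $V.\x{tree}$ is \nil, this routine uses \op{Split} to restrict the tree of each part to the part's interval, joins the results in order, and tries to \CAS\ the joined tree into $V.\x{tree}$. By (V2), a pending Version is kept until someone completes it, so this work is not lost when faster processes replace the node.

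The \emph{version of a bucket} is the \x{ready} field of the root of its topmost merger. The routine \op{Publish} in Figure~\ref{tree-code} carries the stamp in $k$'s cell up to this version.

\subsection{Wait-Free Updates}
\label{phases}

A phase $\Phi$ has a \emph{mirror}, a fixed tree of the same shape as $T$, with a bucket at each leaf. Each mirror vertex has a \emph{range}. The root's range is the line, and an internal vertex divides its range just before the smallest key of its right subtree in $T$. The \emph{version} of a mirror leaf is the version of its bucket. An internal mirror vertex $x$ has a mutable pointer to its version, which initially has stamp $0$ and the corresponding subtree of $T$ as its tree.

As in \cite{FR24}, $\op{Refresh}(x)$ reads $x$'s version and then the versions of its two children. It creates a Version whose parts are the children's ranges and versions, and whose tree is the \op{Join} of their trees. It then tries to \CAS\ this Version into $x$.

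The phase also has a flag \x{closing}, initially false, an array $\x{count}[0..P-1]$, initially zero, and a pointer \x{head} to an immutable pair $(\x{version},\x{next})$. Initially, this version has stamp $0$ and tree $T$, and \x{next} is \nil. The phase is \emph{closed} once $\x{head}.\x{next}$ points to a following phase. The shared pointer \x{Current} points to the current phase. The base tree of the first phase is empty.

An update creates a \emph{Request} with a type, a key, and fields \x{attempt} and \x{result} that are initially \nil. It announces the Request in the shared array $\x{Announce}[0..P-1]$, so that others can help. An \emph{Attempt} to perform a Request names a phase. It also has a write-once field \x{seen}, in which the helpers agree on the State of the key against which the Attempt is judged. An Attempt $a$ \emph{flips} if the Request would change the membership recorded in $a.\x{seen}$. We set
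\[
\target(a)=\begin{cases}a.\x{seen}.\x{stamp}+1&\text{if $a$ flips,}\\ a.\x{seen}.\x{stamp}&\text{otherwise.}\end{cases}
\]

\begin{figure}[p]
\small
\begin{algorithmic}[1]
\Routine{Snapshot}{}
  \State $\Phi\gets\x{Current}$; \ \Return $\Phi.\x{head}.\x{version}.\x{tree}$
\EndRoutine
\medskip
\Routine{Update}{\x{type}, $k$} \Comment{\op{Insert} or \op{Delete} by process $p$}
  \State $\Phi\gets\x{Current}$; \ $i\gets\Phi.\x{count}[p]$; \ $\Phi.\x{count}[p]\gets i+1$\label{read-phase}
  \State $r'\gets\x{Announce}[i]$
  \If{$r'\ne\nil$} $\op{Help}(r')$ \EndIf
  \If{$i=P-1$}
    \State $\Phi.\x{closing}\gets\op{true}$; \ $\op{RefreshHead}(\Phi)$; \ $\op{RefreshHead}(\Phi)$; \ $\op{Swing}(\Phi)$\label{close}
  \EndIf
  \State $r\gets$ new Request for $(\x{type},k)$; \ $\x{Announce}[p]\gets r$
  \State $\op{Help}(r)$; \ $\x{Announce}[p]\gets\nil$; \ \Return $r.\x{result}$
\EndRoutine
\medskip
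\Routine{Help}{Request $r$}
  \While{$r.\x{result}=\nil$}
    \State $a\gets r.\x{attempt}$
    \If{$a\ne\nil$}
      \State $\op{Perform}(r,a)$
      \If{$\stamp(a.\x{phase}.\x{head}.\x{version},r.\x{key})\ge\target(a)$}\label{test}
        \State $r.\x{result}\gets(a\text{ flips and }a.\x{seen}.\x{next}.\x{winner}=a)$; \ \Return\label{set-result}
      \EndIf
      \State $\op{Swing}(a.\x{phase})$
    \EndIf
    \State $\Phi\gets\x{Current}$\label{choose-phase}
    \If{$r.\x{result}=\nil$} $\CAS(r.\x{attempt},a,\text{new Attempt with phase }\Phi)$\label{install} \EndIf
  \EndWhile
\EndRoutine
\medskip
\Routine{Perform}{Request $r$, Attempt $a$}
  \State $k\gets r.\x{key}$; \ search the mirror of $a.\x{phase}$ for $k$, reaching a bucket $B$
  \State $\x{cell}\gets\op{Locate}(B,k)$
  \State $s\gets$ contents of \x{cell}; \ $\CAS(a.\x{seen},\nil,s)$; \ $s\gets a.\x{seen}$
  \If{$a$ flips}
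    \State $\CAS(s.\x{next},\nil,\text{new State for $k$ with stamp }s.\x{stamp}+1\text{ and winner }a)$
    \State $\CAS(\x{cell},s,s.\x{next})$
  \EndIf
  \State $\op{Publish}(B,k)$\label{call-publish}
  \For{each internal mirror vertex $x$ on the search path, bottom-up}
    \State $\op{Refresh}(x)$; \ $\op{Refresh}(x)$
  \EndFor
  \State $\op{RefreshHead}(a.\x{phase})$; \ $\op{RefreshHead}(a.\x{phase})$
\EndRoutine
\medskip
\Routine{Publish}{$B,k$} \Comment{$M$ is $B$'s topmost merger; $i$ is the caller's source in $M$}
  \State $\op{Pass}(M,i,k)$
  \For{$j=1,\ldots,H$}
    \For{four iterations}
      \State $\op{Pass}(M,i,k)$; \ $\op{Complete}(v.\x{pending})$, where $v$ is the node it visited at height $j$
    \EndFor
  \EndFor
\EndRoutine
\medskip
\Routine{RefreshHead}{$\Phi$}
  \State $z\gets\Phi.\x{head}$
  \If{$z.\x{next}\ne\nil$} \Return \EndIf
  \If{$\Phi.\x{closing}$} $z'\gets$ new pair $(z.\x{version},\text{new phase with base tree }z.\x{version}.\x{tree})$
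  \Else\ $z'\gets$ new pair $(\text{version of the root of $\Phi$'s mirror},\nil)$
  \EndIf
  \State $\CAS(\Phi.\x{head},z,z')$
\EndRoutine
\medskip
\Routine{Swing}{$\Phi$}
  \If{$\Phi.\x{head}.\x{next}\ne\nil$} $\CAS(\x{Current},\Phi,\Phi.\x{head}.\x{next})$ \EndIf
\EndRoutine
\end{algorithmic}
\caption{The wait-free augmented tree.\label{tree-code}}
\end{figure}

Figure~\ref{tree-code} gives the code. \op{Perform} finds the key's cell, changes it if necessary, and propagates its stamp to the head of the phase. If the phase closes before the target stamp arrives, the Attempt has no effect and is replaced by an Attempt in a later phase. Each update first helps one process, chosen in round-robin order. A process closes a phase only after it has helped all $P$ processes during that phase.

\subsection{Correctness}

Appendix~\ref{tree-proof} contains the proof of linearizability. The set is represented by the tree in the head of the current phase. Every process starts at most $P$ updates in a phase, so a phase handles at most $m$ keys and Proposition~\ref{merger-prop} applies to its mergers (Lemma~\ref{capacity}). The stamp of a key never decreases at any place on the path from its cell to the head. \op{Perform} brings the target stamp to the head unless the phase closes first (Lemma~\ref{propagate}). Because of the helping, the phase after the one in which a Request is announced cannot close until that Request has a result. So a Request needs at most two Attempts (Lemma~\ref{two}).

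An update is linearized when its target stamp reaches the head. If the stamp was already there when the Attempt's phase was chosen, the update is linearized at that choice. Among the updates with the same key and target, the winner comes first and changes the set. The others then correctly find that there is nothing to do.

\subsection{Complexity}

Consider a call to \op{Perform} in a phase with base tree $T$. \op{Locate} calls \op{Isolate} $\lceil L/b\rceil=O(\log L)$ times, so it takes $O(L^2\log L)$ steps. Every tree in a bucket has at most $m+1$ keys, so \op{Complete} takes $O(L)$ steps and \op{Publish} takes $O(L^2)$ steps.

Next consider a \op{Refresh} of a mirror vertex with $s$ leaves. The tree of each child differs from the corresponding subtree of $T$ in at most $m$ keys. If $s\ge8m$, both trees therefore have between $s/8$ and $2s$ keys, and the \op{Join} takes $O(1)$ steps. A search path has only $O(\log m)$ vertices with $s<8m$, and a \op{Join} at one of them takes $O(\log m)$ steps. So all the refreshes take $O(\log(|T|+2)+L^2)$ steps. The search of the mirror and the evaluation of the stamp on line~\ref{test} fit within the same bound.

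By Lemma~\ref{two}, an update calls \op{Perform} at most four times, always in phases with $|T|\le n+2m$. A new phase is created in $O(1)$ steps, since its mirror and buckets are built on demand. Thus an update takes $O(\log n+L^2\log L)$ steps. \op{Snapshot} reads a constant number of words. Together with Lemma~\ref{linearizable}, this proves Theorem~\ref{main}.

We have not tried to economize on space. A process calls \op{Perform} at most once for each Attempt, so a phase sees at most $Pm$ calls. The records reachable from \x{Current} therefore occupy $O(|T|+P^3(\log(|T|+2)+L^2\log L))$ words. A process that stalls in an old phase can keep further records reachable.

\section{Future Work}

The main open question is whether updates can take $O(\log n+\log P)$ steps in the worst case. Such an implementation would sort $P$ keys deterministically in $O(\log P)$ synchronous rounds: each process inserts its key and, after a fixed number of rounds, asks for its rank. It would therefore match the depth of the parallel sorting algorithms of \cite{AKS83,Col88} while also tolerating arbitrary delays. Our method does not reach this bound, because an update makes $\Omega(\log P)$ passes over $\Omega(\log P)$ levels.

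It would also be useful to reduce the cost when few processes are active, and to find a version with small constant factors. Like the step bounds cited in Section~\ref{related}, ours do not charge for hardware delays when many processes access one word.

\appendix

\section{Proof of Correctness for the Merger}
\label{merger-proof}

Throughout this appendix, we assume that all finite endpoints in the sources belong to a set $K$ of at most $m$ keys. The rules cut only at existing endpoints, so every finite endpoint in the merger belongs to $K$.

We begin with the double-refresh argument of \cite{ADT95}. A \emph{refresh} of a word reads the word, builds a new record, and tries to \CAS\ the word from the value read to the new record.

\begin{observation}\label{double}
Suppose a word is changed only by refreshes. Then successful refreshes do not overlap in time. If a process performs two refreshes in a row, some successful refresh begins and ends during them.
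\end{observation}
\begin{proof}
No value is stored twice, so the word does not change between the read and the \CAS\ of a successful refresh. This gives the first claim. If both of a process's refreshes fail, a successful \CAS\ occurs during each of them. By the first claim, the refresh that performs the later of these two steps begins after the earlier one.
\end{proof}

\subsection{Nodes Have Constant Size}

If the slot $\lambda.\x{first}$ is filled, it holds a successor list of $\lambda.\x{node}$. The slot $\lambda.\x{second}[j]$ can be filled only later, with a successor list of the $j$th piece in $\lambda.\x{first}$. Both facts are preserved by \op{Advance} and \op{Fill}. So advancing a list replaces some of its nodes by successor lists of those nodes. Rule (S3) only regroups the advanced list. Induction on the level gives the following.

\begin{observation}\label{replace}
When an index node is replaced by a successor list, or a list of Links to index nodes is advanced, the new sequence of leaves is obtained from the old one by replacing some of the leaves, each by one of its own successor lists.
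\end{observation}

Let $\rho_\ell=5(1+13/\sigma)^\ell$. Since $\sigma=26b$, we have $\rho_\ell\le5e^{1/2}<9$ for $0\le\ell\le b$.

\begin{invariant}\label{small}
\begin{enumerate}[label=(\alph*)]
\item An index node whose interval is not the line has at least two children. Hence, if it is $j$ levels above its leaves, it has at least $2^j$ leaves.
\item Every open item has weight at most $5\sigma$. Every merge item has load at most $4\sigma^2$, has at most two Links on each side, and has no point of weight $\sigma^2$ under it.
\item A successor list of an item of weight $w$ on item level $\ell$ has total weight at most $\rho_\ell w$.
\item A successor list has at most $q$ pieces. On level $D$, it has one piece.
\end{enumerate}
\end{invariant}
\begin{proof}
The initial nodes satisfy (a) and (b). We check each call to $\op{Successor}(u)$, assuming the claims for all nodes and lists created before it.

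Rule (S1) at most doubles the weight. Rule (S2) makes at most two cuts, so it turns an item of weight 1 into at most five items of weight 1.

In rule (S3), the advanced list has at most $3q$ Links, so there are at most $q$ pieces. A sole piece has the same interval as $u$ and at least as many children. If there are several pieces, each has at least two children. This proves (a). If $u$ is on level $D$ and its advanced list had four or more nodes, then by (a) they would have at least $4\cdot2^{H-1}>2m+1$ leaves in total. This is impossible, since those leaves partition the line into points and open intervals whose finite endpoints are in $K$.

It remains to consider rule (S4), on item level $\ell\ge1$. Let $I$ be $u$'s interval and let $J$ be an open piece. Consider the leaves on one side that meet $J$. Each of them except the first has its left endpoint in $J$. There is no cut in $J$, so these leaves are unmarked. If the first is marked, it must be open, since a marked point in $I$ is a cut. Its weight is then at most $5\sigma$. A run of consecutive unmarked leaves has total weight less than $\sigma^2$. So each side contributes less than $\sigma^2+5\sigma\le2\sigma^2$ to the load of $J$. It follows that $\mu(J)\le4\sigma^2$, and that the weight of $J$ is at most $1+4\sigma\le5\sigma$.

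If a list of $J$ had three Links, the middle node would lie inside $J$. By (a), it would contribute at least $2^d\ge4\sigma^2$ to that side, which is too much. A point of weight $\sigma^2$ in $I$ is always marked, so it becomes a cut and is under no open piece. This proves (b).

Let $\mu'$ be the total weight, on both sides, of the leaves that meet $I$ after the lists are advanced. A new leaf can meet $I$ only if the leaf it replaced does. So Observation~\ref{replace} and (c) give $\mu'\le\rho_{\ell-1}\mu(u)$. The number $t$ of cuts satisfies
\[
t\le\mu'/\sigma^2\le9\cdot4=36,
\]
so there are at most $2t+1\le q$ pieces. This proves (d).

A leaf that meets $r\ge2$ open pieces is open and contains at least $r-1$ cuts. Each cut lies in one leaf on each side. So the loads of the open pieces sum to at most $\mu'+2t\cdot5\sigma$. Each of the $t+1$ open pieces $J$ has weight at most $2+\mu(J)/\sigma$, and each of the $t$ points has weight 1. The total weight is therefore at most
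\[
2(t+1)+\frac{\mu'}{\sigma}+10t+t
\;\le\;2+\Bigl(1+\frac{13}{\sigma}\Bigr)\frac{\mu'}{\sigma}
\;\le\;\rho_\ell\Bigl(1+\frac{\mu(u)}{\sigma}\Bigr).
\]
Since $u$ has weight at least $1+\mu(u)/\sigma$, this proves (c).
\end{proof}

In particular, $M.\x{root}$ always points to a partition tree of height $H$.

\subsection{Every Pass Makes Progress}

Fix $i$ and $k$. In this subsection, a \op{Pass} means a call to $\op{Pass}(M,i,k)$. We define, on each level, the sequence of nodes that are responsible for $(i,k)$ over time. Each node in this sequence will be the piece containing $k$ in a successor list of the previous node.

\begin{definition}\label{lineage}
In any configuration, the \emph{lineage} on level $D$ is the sequence of nodes that have been stored in $M.\x{root}$.

Suppose the lineage on level $j+1$ has been defined. Its nodes that have Links form a nonempty prefix, since the initial node has Links and the successor of a point is a point. List their Links for $(i,k)$ in order and remove repetitions, obtaining $\lambda_0,\ldots,\lambda_r$. A node whose Link is $\lambda_t$ has \emph{index} $t$. The lineage on level $j$ consists of the nodes $u_t=\lambda_t.\x{node}$ for $0\le t\le r$, followed by up to two more nodes. If $\lambda_r.\x{first}$ is filled, $u_{r+1}$ is its piece containing $k$. If the corresponding slot of $\lambda_r.\x{second}$ is also filled, $u_{r+2}$ is that slot's piece containing $k$.
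\end{definition}

By (S3) and (S4), a node of the lineage that has Links either keeps its predecessor's Link $\lambda_t$, or gets a Link $\lambda_{t+1}$ created by $\op{Advance}(\lambda_t)$. In the second case, $\lambda_{t+1}.\x{node}$ is the piece containing $k$ in $\lambda_t.\x{first}$, and $\lambda_{t+1}.\x{first}$ is the corresponding slot of $\lambda_t.\x{second}$. Consequently, lineages change only by having nodes appended, and $u_{t+1}$ is stored in the slot $\lambda_t.\x{first}$. If a \op{Pass} visits a node of index $t$, it next visits $u_{t+2}$. So every visited node belongs to a lineage. The lineages on level $D-H$ and above do not depend on $i$.

A node is \emph{fresh} for a \op{Pass} if the call to \op{Successor} that created it began after the \op{Pass} began. A fresh node of a lineage comes after all nodes that were in that lineage when the \op{Pass} began. Every node after it in the lineage is also fresh.

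\begin{lemma}\label{fresh}
Every node visited by a \op{Pass} is fresh for that \op{Pass}.
\end{lemma}
\begin{proof}
On level $D$, this follows from Observation~\ref{double}. Suppose the \op{Pass} visits a fresh node $v$ whose Link for $(i,k)$ is $\lambda$. The next node $u$ that it visits is stored in a slot of $\lambda.\x{second}$. Consider the call to \op{Successor} that created $v$.

If this call created $\lambda$, it also allocated the slots of $\lambda.\x{second}$. The call to \op{Fill} that stored $u$ was given the address of one of these slots, so it began after the \op{Pass} did.

Otherwise, the call that created $v$ found $\lambda.\x{first}$ empty, after the \op{Pass} began. The call to \op{Successor} that created $u$ had a piece of $\lambda.\x{first}$ as its argument, so it began after that slot was filled. In both cases, $u$ is fresh.
\end{proof}

\begin{lemma}\label{lag}
Suppose $u_t$ is in the lineage on level $j$ at some time. Suppose a process then performs two \op{Pass}es, and the second visits a node $v$ on level $j+1$ that has Links. Then $v$ has index at least $t$.
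\end{lemma}
\begin{proof}
At the given time, the last node of the lineage on level $j+1$ has Links, because it precedes $v$. By Definition~\ref{lineage}, its index is at least $t-2$.

The first \op{Pass} also reaches level $j+1$. Otherwise it would stop at a point on a higher level, and the second \op{Pass} would stop there or earlier. By Lemma~\ref{fresh}, the two \op{Pass}es visit two distinct later nodes of the lineage on level $j+1$. Both were created by calls to \op{Successor} that began after the given time. If the argument of such a call has index $s<t$, the call finds $\lambda_s.\x{first}$ filled, since $u_{s+1}$ is already stored there. So the resulting node has index $s+1$. Indices never decrease along a lineage, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{merger-prop}]
Only the claim about \op{Isolate} remains. We show by induction on $\ell$ that, after $2H+2+\ell(3d+2)$ of its \op{Pass}es, the lineage on some item level $\ell'\ge\ell$ contains a point. Such a point is necessarily $\{k\}$.

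For $\ell=0$, suppose that no lineage contains a point after $2H+2$ \op{Pass}es. Then all these \op{Pass}es reach level $0$. The first visits a fresh node there, and the others visit successively later nodes. So at least $2H+1$ nodes follow the fresh node, and all were computed during the call to \op{Isolate}. Each application of (S2) either moves the guide to a child or reads a new guide from source $i$. Partition trees have height at most $H$, so one of the first $H+1$ applications reads source $i$, obtaining a tree that isolates $k$. In the following applications, the guide descends this tree towards $\{k\}$, and it always contains the item's interval. Within $H$ applications, the guide is the parent of $\{k\}$ and the item is cut at $k$, unless it was cut there earlier. This is a contradiction.

Now assume the claim for some $\ell<b$. Suppose that after $3d+2$ more \op{Pass}es, no lineage on an item level above $\ell$ contains a point. Then the lineage on item level $\ell$ contained a point before these \op{Pass}es, and all of them reach that level. By Lemma~\ref{fresh} and (S1), the lineage contains a point of weight $\sigma^2$ after $d$ of them, since $2^d\ge\sigma^2$. All later nodes of this lineage are also points of weight $\sigma^2$.

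By Observation~\ref{replace}, if an index node of a lineage has the leaf $\{k\}$ with weight $\sigma^2$, then so does every later node of that lineage. Apply Lemma~\ref{lag} to each of the next $d$ levels in turn. After $2d$ more \op{Pass}es, the lineage just below item level $\ell+1$ contains a node with this leaf. After two more, a merge item on item level $\ell+1$ has this leaf under it. This contradicts Invariant~\ref{small}(b) and completes the induction.

So the lineage on item level $b$ contains $\{k\}$ after $2H+2+b(3d+2)$ \op{Pass}es. Applying Lemma~\ref{lag} to the remaining $H$ levels shows that the root has the leaf $\{k\}$ after $2H$ more. By Observation~\ref{replace}, all later roots have such a leaf too.
\end{proof}

\section{Correctness of the Augmented Tree}
\label{tree-proof}

\subsection{Facts About Phases}

The head of a closed phase never changes. \x{Current} changes only from a closed phase to the following phase. Processes work only in phases that have been read from \x{Current}. So the head of a phase changes only while that phase is current.

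\begin{lemma}\label{capacity}
At most $m$ Requests have Attempts in any one phase $\Phi$.
\end{lemma}
\begin{proof}
When a process completes line~\ref{close} for $\Phi$, the phase is closed. Indeed, either one of its calls to \op{RefreshHead} found $\Phi$ closed, or, by Observation~\ref{double}, a successful refresh of the head began after \x{closing} was set. The call to \op{Swing} then ensures that \x{Current} has moved past $\Phi$. So each process reads $\Phi$ on line~\ref{read-phase} in at most $P$ updates.

If a Request has an Attempt in $\Phi$, then $\Phi$ was read on line~\ref{choose-phase} after the Request was announced. By the test on line~\ref{install}, the Request had no result at that time, so its update was in progress. That update either read $\Phi$ on line~\ref{read-phase} or was already in progress when $\Phi$ became current. Each process has at most $P+1$ such updates.
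\end{proof}

Hence at most $m$ distinct keys are passed to \op{Locate} in a phase, and Proposition~\ref{merger-prop} applies to every merger. A process's own source isolates $k$ throughout its call to \op{Locate}. By induction along the path of mergers, the topmost merger isolates $k$ by the end of the call.

\subsection{Stamps Reach the Head}

Fix a phase and a key $k$, and consider the lineages for $k$ in the topmost merger of $k$'s bucket. By (V1), all points in the lineage of height $0$ have the same cell. We call it \emph{$k$'s cell}; it is the cell that \op{Locate} returns. The cell moves only from a State $s$ to $s.\x{next}$. So its successive States have stamps $0,1,2,\ldots$, with one State for each stamp. Before the cell exists, we take its stamp to be $0$.

\begin{invariant}\label{monotone}
Along the lineage of each height, $\stamp(v.\x{ready},k)$ and $\stamp(v.\x{pending},k)$ are nondecreasing, where defined. The stamp of $k$ in the version of each mirror vertex on its search path, and in the head, is nondecreasing over time. None of these stamps exceeds the stamp in $k$'s cell.
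\end{invariant}
\begin{proof}
At height $0$, open nodes and the first point have stamp $0$. Each later point read the cell after its predecessor was created.

At a positive height, let $w$ be the child of $v$ that contains $k$. As $v$ moves along its lineage, $w$ stays fixed or moves forward along the lineage below. Rule (V2) preserves
\[
\stamp(v.\x{ready},k)\le\stamp(v.\x{pending},k)\le\stamp(w.\x{ready},k).
\]
It either leaves the first two terms unchanged, or raises the first to the old value of the second and the second to the new value of the third. This proves the claims for the bucket, by induction on the height.

A successful refresh of a mirror vertex copies $k$'s stamp from a child. A successful refresh of the head copies it from the mirror's root or leaves it unchanged. Successful refreshes of one word do not overlap, so the remaining claims follow by induction up the search path.
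\end{proof}

\begin{invariant}\label{contents}
The tree in the head of a phase contains exactly the keys $k$ that are present at stamp $\stamp(\x{head}.\x{version},k)$. Every tree in a bucket has at most $m+1$ keys. The tree in the version of a mirror vertex differs from the corresponding subtree of the base tree in at most $m$ keys.
\end{invariant}
\begin{proof}
Consider a bucket with range $R$. Define the \emph{domain} of one of its Versions to be the line for an initial Version, $\{k\}$ for a State of $k$, and the union of the intervals of the parts otherwise. By (V1) and (V2), the domains of a node's Versions contain the node's interval, and the tree of its \x{ready} Version is set.

We claim that a tree, once set, contains exactly those keys $k\in R$ in the Version's domain that are present at stamp $\stamp(V,k)$, where $V$ is the Version. This holds for initial Versions and for States. \op{Complete} preserves it, since it restricts each part to that part's interval. The Versions of the topmost root have the whole line as their domain. So the version of a mirror leaf has the correct tree for the leaf's range. \op{Refresh} and \op{RefreshHead} preserve this property for the ranges above it. Finally, at most $m$ keys have positive stamps, by Lemma~\ref{capacity}.
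\end{proof}

\begin{lemma}\label{publish}
If $k$'s cell has stamp $s$ when $\op{Publish}(B,k)$ is called, then $k$'s stamp in the version of $B$ is at least $s$ when the call returns.
\end{lemma}
\begin{proof}
Call a Version $V$ \emph{good} if $\stamp(V,k)\ge s$. We show that after iteration $j$ of the outer loop, the lineage of height $j$ contains a node whose \x{ready} Version is good. By Invariant~\ref{monotone}, the same is then true of all later nodes of that lineage. The case $j=H$ proves the lemma.

When \op{Publish} begins, the lineage of height $0$ already contains a point. The first \op{Pass} visits a fresh successor of a point, whose \x{ready} was read from the cell during \op{Publish}. This proves the claim for $j=0$.

For $j\ge1$, let $v_1,\ldots,v_4$ be the nodes of height $j$ visited in iteration $j$. By Lemma~\ref{lag}, the child of $v_2$ that contains $k$ has a good \x{ready} Version. So any new \x{pending} Version given to a node after $v_2$ in the lineage is good.

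The tree of $v_2.\x{pending}$ is set before the third \op{Pass} begins. If the predecessor of $v_3$ still has this \x{pending} Version, then $v_3$ gets a new one, because $v_3$ is fresh. Otherwise, a node between $v_2$ and $v_3$ got a new one. In both cases, $v_3.\x{pending}$ is good. Its tree is set before the fourth \op{Pass} begins. By the same argument, some node after $v_3$, and no later than $v_4$, takes it as its \x{ready} Version.
\end{proof}

\begin{lemma}\label{propagate}
When $\op{Perform}(r,a)$ returns, either $a$'s phase is closed or the stamp of $r$'s key in its head is at least $\target(a)$.
\end{lemma}
\begin{proof}
The State $a.\x{seen}$ was read from the key's cell. If $a$ flips, the caller ensures that the cell has moved past this State. So the cell's stamp is at least $\target(a)$ on line~\ref{call-publish}. Lemma~\ref{publish} carries this stamp to the mirror leaf. By Observation~\ref{double} and Invariant~\ref{monotone}, each pair of calls to \op{Refresh} carries it up one vertex. If the phase is not closed when \op{Perform} returns, the two calls to \op{RefreshHead} carry it to the head in the same way.
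\end{proof}

\subsection{Updates Finish Quickly}

An Attempt $a$ \emph{succeeds} if $a.\x{seen}$ is set at some point in the execution and the stamp of its key in the head of its phase reaches $\target(a)$.

An Attempt is replaced on line~\ref{install} only by a process that finished \op{Perform} and then found the test on line~\ref{test} false. By Lemma~\ref{propagate}, the phase was already closed when that test was made. So a replaced Attempt never succeeds, and each Request has at most one successful Attempt. Moreover, the process called \op{Swing} before choosing the new phase. So successive Attempts of a Request belong to strictly later phases.

A result is written only for the successful Attempt. The fields from which it is computed no longer change, so all processes write the same result.

\begin{lemma}\label{two}
A Request has at most two Attempts. A call to \op{Help} has at most three iterations and calls \op{Perform} at most twice. If an update calls \op{Perform} in a phase with base tree $T$, then $|T|\le n+2m$, where $n$ is the largest size of the set during that update.
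\end{lemma}
\begin{proof}
Suppose process $p$ announces Request $r$ while $\Phi$ is current. Let $\Phi'$ be the following phase, if there is one. A process that sets $\Phi'.\x{closing}$ has read $\Phi'$ on line~\ref{read-phase} in $P$ updates, all after the announcement. In one of them it read $\x{Announce}[p]$. Either it found $r$ and completed $\op{Help}(r)$, or $p$ had already withdrawn $r$. In both cases, $r$ had a result before the flag was set.

Thus, from the announcement until $r$ has a result, the current phase is $\Phi$ or $\Phi'$. By the test on line~\ref{install}, every Attempt of $r$ belongs to one of these two phases. So there are at most two Attempts. After each iteration of \op{Help}, either $r$ has a result or $r.\x{attempt}$ differs from the value read in that iteration. This field takes at most three values, the first of which is \nil.

An update calls \op{Perform} for $r$ only after seeing that $r$ has no result. At that time, the current phase is $\Phi$ or $\Phi'$. By Invariant~\ref{contents}, the tree in its head differs from its base tree in at most $m$ keys, and the base trees of $\Phi$ and $\Phi'$ differ in at most $m$ keys. Lemma~\ref{linearizable}, below, shows that the tree in the head of the current phase represents the set. So $|T|\le n+2m$.
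\end{proof}

\subsection{Linearization}

We linearize each update whose Request has a successful Attempt $a$. This includes every update that returns. Let $e_a$ be the execution of line~\ref{choose-phase} that supplied $a$'s phase. If the stamp of the key in that phase's head is at least $\target(a)$ at $e_a$, the update is linearized at $e_a$. Otherwise, it is linearized at the later \CAS\ on the head that first makes the stamp at least $\target(a)$.

Updates linearized at the same \CAS\ are ordered by key and then by target. Among those with equal key and target, the one whose Attempt is the winner of the State with that stamp comes first.

A \op{Snapshot} that reads $\Phi$ from \x{Current} is linearized at its read of $\Phi.\x{head}$, if $\Phi$ is still current then. Otherwise, it is linearized at the \CAS\ that moved \x{Current} past $\Phi$.

\begin{lemma}\label{linearizable}
Every operation is linearized during its execution and returns the response required by the linearization. In every configuration, the tree in the head of the current phase contains exactly the set produced by the updates linearized so far.
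\end{lemma}
\begin{proof}
The step $e_a$ follows the announcement of the Request. Before the result is written, some process sees, after $e_a$, that the head has reached the target. So an update's linearization point lies within its execution. The linearization point of a \op{Snapshot} lies between its read of \x{Current} and its read of the head, inclusive.

We prove the remaining claims by induction on the execution. They hold initially. Closing a phase does not change the version in its head, and the following phase starts with the same tree. So neither closing a phase nor moving \x{Current} changes the represented set. It also follows that a \op{Snapshot} returns the tree that represents the set at its linearization point.

For a successful Attempt $a$, the State $a.\x{seen}$ is read from the cell after $e_a$. By Invariant~\ref{monotone}, the key's stamp in the head at $e_a$ is at most $a.\x{seen}.\x{stamp}$. So if the update is linearized at $e_a$, then $a$ does not flip and the stamp in the head equals $a.\x{seen}.\x{stamp}$. The phase is current at $e_a$. By Invariant~\ref{contents}, the set already has the membership that the update asks for. The update correctly returns \op{false} and changes nothing.

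Finally, consider a \CAS\ on the head of the current phase that changes the stamp of a key $k$ from $s$ to $s'\ge s$. Every update to $k$ linearized at this step has a target in $\{s+1,\ldots,s'\}$. Consider each $t$ in this range in increasing order. The winner of the State with stamp $t$ is an Attempt that saw stamp $t-1$ and flips. It succeeds, and by the previous paragraph it is linearized at this step, first among the updates with target $t$. It changes the membership of $k$ from that at stamp $t-1$ to that at stamp $t$, and it correctly returns \op{true}.

Every other update with target $t$ either saw stamp $t-1$ and has the same type as the winner, or saw stamp $t$ and does not flip. In both cases, it asks for the membership at stamp $t$, so it correctly returns \op{false}. After all these updates, $k$ has its membership at stamp $s'$. By Invariant~\ref{contents}, this agrees with the new tree in the head.
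\end{proof}

\end{document}
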